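# The island density exponent of the deposition–diffusion–aggregation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the number of islands depends on the normalized flux φ in the lattice model of deposition, diffusion and aggregation. The islands keep their ramified shapes, and no rate equations are used. We first let only clusters of at most m atoms move. The island density then equals (φ^m θ)^{1/(2m+1)}, up to logarithms, over an explicit range of coverages θ, and the exponent ζ of its maximum lies between m/(2m+1) and 4m/(8m+3). We then let every cluster move, with mobility s^{−γ} at size s, and prove that ζ = 1/2 for every finite γ ≥ 0. The smaller, γ-dependent exponents found in simulations of this model are therefore not asymptotic.

## I. Introduction

Counting islands is a standard way to learn what moves on a surface during thin film growth. Jensen, Barabási, Larralde, Havlin and Stanley [1] introduced the deposition–diffusion–aggregation (DDA) model to describe the effect of cluster mobility. Their simulations gave a maximum island density N_max ∼ φ^ζ, with ζ = 0.33 when only monomers move and ζ = 0.42 when clusters also move.

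Scaling arguments and rate equations predict ζ = m/(2m+1) when clusters up to size m are mobile [2,3]. For islands of fractal dimension d_f this becomes 2m/(4m+d_f) [3,4]. For mobility s^{−γ} at all sizes, Krapivsky, Mendes and Redner [5] predicted ζ = 1/2, with logarithmic corrections, from a quasi-static treatment of mean-field equations for point islands. Simulations with extended islands instead found an exponent that decreases continuously towards 1/3 as γ grows [6,7].

The mathematical work closest to this question concerns the rate equations [8], nucleation on an interval [9], and cluster–cluster aggregation without deposition [10]. To our knowledge, none of the exponents above has been proved for the DDA model. Here we show that:

(*i*) With a cutoff m, the law predicted in [3] holds over a range of coverages, and m/(2m+1) ≤ ζ ≤ 4m/(8m+3) (Sec. III).

(*ii*) Without a cutoff, ζ = 1/2 for every finite γ (Sec. IV). Thus the value predicted in [5] survives spatial correlations, fractal shapes and coalescence.

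## II. Model description and basic estimates

The substrate is an initially empty L × L periodic square lattice, with L ≥ φ^{−2}. The unit of time is the mean hopping time of a monomer.

(1) *Deposition.* Each site receives attempts at rate φ. An attempt on a vacant site adds an atom. An attempt on an occupied site is discarded.

(2) *Diffusion.* A cluster of s ≤ m atoms makes rigid unit steps in uniformly chosen lattice directions, at total rate s^{−γ}. Larger clusters are *frozen*. Here 0 ≤ γ < ∞ and 1 ≤ m ≤ ∞. The case m = 1 is called γ = ∞ in [1].

(3) *Aggregation.* Clusters are the nearest-neighbor components of the occupied set, so they merge for good on contact.

Let N(t) be the expected number per site of clusters with at least two atoms, and let N_max = sup_t N(t). The *size* of an atom is the size of its cluster, and it never decreases. The oldest atom of a cluster is its *founder*.

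Distances are in the maximum norm, and Q(x,r) is the square of radius r about x. Put

$$\lambda=\ln(1/\phi),\qquad R=\phi^{-1/4},\qquad t_*=\lambda/\phi .$$

All estimates are for φ → 0, uniformly in L. The constants c, C > 0 depend only on fixed parameters, and f ≲ g means f ≤ λ^C g.

The expected vacant fraction is e^{−φt}, and every cluster borders a vacancy unless the lattice is full. Hence N(t) ≤ 4φ + L^{−2} for t ≥ t_*, and we need only consider t ≤ t_*.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability O(φ^K) for every K. We use four standard facts, which also hold conditionally on the past at a stopping time.

**(a)** The successive jumps of an atom form a simple random walk. Only their timing is affected by the rest of the film. The same is true of the relative position of two atoms in different clusters, and these clusters merge before the relative walk reaches 0. A walk that ends through merging or freezing is prolonged by independent steps.

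**(b)** W.o.p. a walk stays within λ√k of its start during k steps, and leaves a square of radius r ≥ 1 within λ²r² steps. W.o.p. a counting process with integrated rate at most μ has at most 2μ + λ² points, and one whose integrated rate reaches μ ≥ λ² has at least μ/2. In particular, an atom of age at most a, where a ≥ λ², has made at most 3a jumps and is within 2λ√a of its landing site.

**(c)** For λ ≤ r ≤ r′ ≤ 1/φ, a walk started within r of a site visits it within r′² steps with probability at least c[1 + ln(r′/r)]/λ. Indeed, by the local limit theorem the expected number of visits is at least c[1 + ln(r′/r)], while the expected number of returns is at most Cλ. The Green function of a square of radius at most 1/φ is also at most Cλ [11].

**(d)** (Beurling estimate [11,12].) Let Γ be a lattice path from a site e to distance r from e. A walk started within r₀ ≥ 1 of e leaves Q(e,r) before hitting Γ with probability at most C(r₀/r)^{1/2}.

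We apply w.o.p. estimates to at most a power of 1/φ of sites, atoms and integer time intervals around a fixed origin. The word "every" refers to these. More distant atoms do not matter, since the probability of traveling a distance d in time a is at most C exp[−c min(d, d²/a)]. Translation invariance turns the local estimates into bounds on expected densities.

## III. Dynamical evolution with a mobility cutoff

**Theorem 1.** *Let m < ∞, and fix b with m/(8m+3) < b < 1/2. When θ := φt = φ^b,*

$$(\phi^m\theta)^{1/(2m+1)}\lesssim N(t)\lesssim(\phi^m\theta)^{1/(2m+1)} .$$

*Moreover,*

$$\phi^{4m/(8m+3)+o(1)}\le N_{\max}\lesssim\phi^{m/(2m+1)} .$$

The distance between islands will turn out to be ℓ(t) = (φ^{m+1}t)^{−1/(4m+2)}. This length satisfies

$$(t/\ell^2)(\phi\ell^4)^{m+1}=1 .\tag{1}$$

Put t₀ = λ^{4m+10}R². For t₀ ≤ t ≤ t_* we have φ^{−1/7} ≤ ℓ ≤ R/λ.

### A. Filling of voids

**Lemma 1.** *Let t₀ ≤ t ≤ t_\* and ℓ = ℓ(t). W.o.p. every site is within λ³ℓ of a frozen atom at time t/2, and from time t on every mobile atom has age at most λ^{10}ℓ².*

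*Proof.* Let r = λℓ, so that φr⁴ ≤ 1, and start from any configuration. With probability at least cφr⁴, an attempt falls in Q(x,r) within time r². Let A be the atom that then occupies that site.

While A is mobile, its cluster covers at most m sites. So with probability at least cφr⁴, within a further time r², either A freezes or an attempt falls within r of A on a site outside its cluster. Let B be the atom on that site. By (a)–(c), with probability at least c/λ, within time 2m^γr² either A freezes or B joins it. After at most m such steps A is frozen.

A round of duration Cr² thus yields a frozen atom within Cλr of x with probability at least cλ^{−m}(φr⁴)^{m+1}. There are ct/r² rounds before t/2. By (1), the product of these two numbers is at least cλ^{3m+2}. This proves the first claim.

After t/2, by (c), a mobile atom freezes with probability at least c/λ in each period of length 2m^γλ⁶ℓ². W.o.p. it therefore freezes within time λ^{10}ℓ², which is at most t/2. ∎

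Divide time into the *windows* [u,2u], u = 2^j t₀, and put T = λ^{10}ℓ(u)² in each. Add an initial window [0,t₀], with u = T = t₀. In every window mobile atoms have age at most T, and

$$\ell(u)^2\le T\lesssim\ell(u)^2,\qquad \phi T^2\lesssim1,\qquad (u/T)(\phi T^2)^{m+1}\lesssim1 .\tag{2}$$

### B. Nucleation

A *nucleation* creates a frozen cluster none of whose atoms was frozen before. We choose one of its atoms as the *root*.

**Lemma 2.** *In each window, w.o.p. every square of radius ℓ(u) receives ≲ 1 roots.*

*Proof.* Cut time into slots of length T. A root in Q(x,ℓ(u)) requires m+1 attempts in Q(x,4λ√T) during two consecutive slots. A given pair of slots contains that many with probability ≲ (φT²)^{m+1}. By (2), the expected number of such pairs is ≲ 1.

Disjoint pairs are independent, so w.o.p. their number is ≲ 1. Each contains ≲ 1 attempts, and an atom takes part in at most one nucleation. ∎

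Every frozen cluster contains a root, and the density of mobile clusters is ≲ φT. Summing over windows gives

$$N(t)\lesssim\ell(t)^{-2}\qquad(t_0\le t\le t_*).$$

Together with N(t) ≤ φt₀ for t ≤ t₀, this proves both upper bounds of Theorem 1.

### C. Extent of the islands

For the lower bound we must show that the frozen atoms of Lemma 1 belong to many different islands. We adapt Kesten's path counting for diffusion-limited aggregation [12].

Fix φt = φ^b, ℓ = ℓ(t) and s̄ = φtℓ² ≥ 1. Then s̄²/ℓ³ = φ^{[b(8m+3)−m]/(4m+2)}. We can therefore fix η > 0 such that

$$r:=\phi^{-\eta}\bar s^{\,2/3}\le\phi^{\eta}\ell .\tag{3}$$

One move or deposition freezes a connected set of at most k₀ = 5m² atoms. Choose a spanning tree of this set. Unless the event is a nucleation, attach the tree by one edge to a neighboring atom frozen earlier. This divides the frozen atoms into lattice trees, one for each root. Freezing times are nondecreasing along branches directed away from the root.

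**Lemma 3.** *W.o.p. every tree has diameter at most 2r at time t.*

*Proof.* Otherwise some part of a branch has diameter at least r and at most Cr² sites. Split it according to the O(λ) windows. Split each piece into its first half, the first half of the remainder, and so on. One of the O(λ²) parts has diameter at least d = r/λ³. We obtain a path z₁,…,z_{2n}, frozen in order within one window, whose first n sites have diameter at least d. In particular n ≥ d.

By (b) and (2), w.o.p. any square of radius 3λ√T receives ≲ 1 attempts in any time 2T. Hence there is k₁ ≲ 1 such that sites k₁ apart along the path freeze more than T apart in time.

Construct the dynamics by giving each attempt its own independent walk, and letting each cluster use the steps of its founder. For k = n + jk₀, with 1 ≤ j ≤ q = ⌊n/k₀⌋, take the oldest atom frozen together with z_k. These q atoms are distinct. Each followed its own walk for at most 3T steps and ended within k₀ of z_k. It also avoided Γ_k = {z₁,…,z_{k−k₁}}, which was already frozen when it landed.

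Now fix the path. Each Γ_k has diameter at least d/2. Reversing the walk and using (b) and (d), the probability of such a trajectory, summed over landing sites, is at most

$$\sum_{y\in Q(z_k,k_0)}\ \sum_{i\le3T}P_y(\text{avoid }\Gamma_k\text{ for }i\text{ steps})\lesssim\sum_{i=1}^{3T}\min(\sqrt i,d)^{-1/2}\lesssim \frac{T}{\sqrt d}.$$

The last step uses d² ≤ T.

The q freezing times are ordered, so their slots can be chosen in at most [C(1 + u/(Tq))]^q ways. Each choice confines each landing time to an interval of length 2T. The attempts with their walks form a Poisson process, so the expected number of suitable q-tuples is at most

$$\Big[\lambda^C\Big(1+\frac u{Tq}\Big)\frac{\phi T^2}{\sqrt d}\Big]^q\le\big[\lambda^{C}(d^{-1/2}+\bar s\,d^{-3/2})\big]^q\le\phi^{\eta q/3}.$$

Here we used (2), φuT ≲ s̄ and q ≥ d/(2k₀). There are at most 16^n paths from a given site, and the sum of 16^n φ^{ηq/3} over n ≥ d is smaller than every power of φ. ∎

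A frozen cluster that contains x and has diameter at least ℓ contains a path from x to distance ℓ/2. By (3), this path meets at least cφ^{−η} trees, all rooted in Q(x,ℓ). Lemma 2, summed over the windows, excludes this w.o.p.

So the frozen islands have diameter less than ℓ, and every site is within λ³ℓ of one. Hence N(t) ≳ ℓ^{−2}. Letting b decrease to m/(8m+3) gives the lower bound on N_max and completes the proof of Theorem 1.

## IV. Island diffusion at all sizes

**Theorem 2.** *Let m = ∞ and 0 ≤ γ < ∞. Then*

$$N_{\max}=\phi^{1/2+o(1)} .$$

*For γ ≤ 1, more precisely, cλ^{−4}φ^{1/2} ≤ N_max ≤ Cλ⁵φ^{1/2}.*

### A. The lower bound

Let a = R²/λ. Suppose that the region Q(0,10λ√a) × [0,4a] contains exactly two attempts: one at the origin before time a, and one in Q(0,√a) during [a,2a]. The mean number of attempts in the region is bounded, so this has probability at least c(φa)(φa²).

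The second attempt lands on the first atom with probability O(1/a). Otherwise the two atoms merge by time 4a with probability at least c/λ. By (b), w.o.p. no other atom reaches them. Thus N(4a) ≥ cφ²a³/λ = cλ^{−4}φ^{1/2}.

### B. The upper bound for γ ≤ 1

Fix t ≤ t_* and R² ≤ a ≤ t, and put S = a/R². By conservation of mass, clusters of size greater than S whose founders are younger than 2a have density at most 2φa/S = 2φ^{1/2}.

For the smaller clusters we use a pairing argument familiar from coalescing random walks [13]. For t−a ≤ u ≤ t, let ν(u) be the expected density of clusters of size at most S founded before t−a. Tile the lattice by rectangles with sides between r/2 and r, where r = R/λ². Pair the founders of these clusters within each tile. At most 4/r² per site remain unpaired.

These clusters jump at rate at least 1/S. Within time 2r²S, each pair therefore merges, or has a member outgrow S, with probability at least c/λ. The count falls by at least the number of such pairs, and it never rises. Hence

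$$\nu(u+2r^2S)-4r^{-2}\le(1-c/\lambda)\,[\nu(u)-4r^{-2}] .$$

Time a allows ⌊λ⁴/2⌋ iterations, so ν(t) ≤ 5λ⁴φ^{1/2}. Sum over the O(λ) values a = 2^jR². Founders younger than R² add at most φ^{1/2}. This proves Theorem 2 for γ ≤ 1.

### C. Persistence of large islands

From now on γ > 1. Large islands may now move too slowly to coalesce, so we must limit their creation. We first show that a region visited by a large island keeps one. Define

$$\delta(S)=R\,S^{-(\gamma-1)/4},\qquad a(S)=\delta(S)^2S^\gamma,\qquad S_{\max}=\lambda^{-2}\phi^{-1/(\gamma+1)} .$$

Then φδ(S)²a(S) = S, and δ(S)² ≥ λ²S for S ≤ S_max.

**Lemma 4.** *Let 1 ≤ S ≤ S_max, and choose an atom A at a stopping time. W.o.p., at some moment within time λ⁶a(S), an atom of size at least S is within 2λδ(S) of A.*

*Proof.* Write δ = δ(S) and a = a(S). We select k = ⌈λ²S⌉ ≤ 2δ² distinct atoms. Whenever an attempt falls within δ of A, on a site carrying neither A nor a selected atom, select the atom that then occupies the site. This happens at rate at least φδ², so w.o.p. the selection takes time at most 4λ²a.

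For each selected atom, follow the first δ² steps of its walk relative to A. Call the atom *lucky* if this walk hits 0, or if the atom is in the cluster of A when selected. Each is lucky with probability at least c/λ. The lucky fraction is at most 1, so with probability at least c/(2λ) it is at least c/(2λ). In that case at least S atoms are lucky. No independence between the walks is needed.

W.o.p. all these relative walks stay within 2λδ of 0. If a selected atom has size at least S during its δ² steps, we are done. Otherwise each walk is completed, or ends in a merger, within time 2a. All lucky atoms then join A, which reaches size S.

A round of duration 5λ²a thus succeeds with probability at least c/λ, whatever the past. There is time for ⌊λ⁴/5⌋ rounds. ∎

**Lemma 5.** *Let 1 ≤ M ≤ S ≤ φ^{−1/(2γ+2)}. Suppose that at a stopping time u the site x carries an atom of size at least M. W.o.p., at all times between u + λ⁷a(S) and t_\*, some atom of size at least S is within λ⁵δ(M) of x.*

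*Proof.* Let s_j = min(2^jM, S_max). Applying Lemma 4 repeatedly gives atoms A_j of size at least s_j, until S_max is reached.

The wait for A_{j+1} is at most λ⁶a(s_{j+1}). During it A_j makes at most Cλ⁶δ(s_j)² jumps. So A_j stays, and A_{j+1} appears, within Cλ⁴δ(s_j) of the place where A_j appeared. Since γ > 1, these distances sum to at most Cλ⁴δ(M). Size S is reached within time Cλ⁶a(S).

The last atom makes ≲ φ^{−1}S_max^{−γ} ≲ δ(S_max)² jumps before t_*. It therefore moves much less than δ(M). ∎

### D. Pioneers

Fix a small ε > 0. The constants in O(ε) depend only on γ. Define h, ρ, M_*, Δ and S_* by

$$h=R\phi^{5\varepsilon},\quad \rho=R\phi^{4\varepsilon},\quad \delta(M_*)=R\phi^{6\varepsilon},\quad \Delta=R^2\phi^{-2\varepsilon}M_*^\gamma,\quad \Delta S_*^{-\gamma}=R^2\phi^{12\varepsilon}.$$

Then M_* ≤ S_* = φ^{−O(ε)}, and both Δ and a(S_*) equal R²φ^{−O(ε)}. By (b), w.o.p. an atom of size at least S_* moves less than h in time Δ.

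Let n be an integer depending only on ε, to be chosen at the end. For 1 ≤ i ≤ n put

$$\alpha_i=\frac{\varepsilon}{20\gamma}\Big(\frac{\gamma-1}{32\gamma^2}\Big)^{n-i},\quad a_i=R^2\phi^{-\alpha_i},\quad \sigma_i=R\phi^{2\gamma\alpha_i},\quad M_i=\phi^{-\alpha_i/(2\gamma)} .$$

We have M_i ≤ M_* and δ(M_{i+1}) = Rφ^{4γα_i}. Hence

$$\sigma_i\ge\sigma:=R\phi^{\varepsilon/10},\qquad \sigma_i>2\lambda^5\delta(M_{i+1}),\qquad h>2\lambda^5\delta(M_*).\tag{4}$$

For an atom X deposited before t_*, let H be the set of sites that carry atoms of size at least S_* just before X lands. Call X a *pioneer* if, at some age at most Δ and for some M in {1, M₂,…,M_n, M_*}, it has size at least M and is farther than 2λ⁵δ(M) from H.

**Lemma 6.** *The expected number of pioneers per site is at most φ^{1/2−O(ε)}.*

*Proof.* Fix M and a square Q of radius δ(M_*)/2. Let u be the first time that Q contains an atom of size at least M. By Lemma 5, w.o.p. from time u + λ⁷a(S_*) on, every site of Q is within 2λ⁵δ(M) of an atom of size at least S_*.

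An atom that qualifies as a pioneer in Q with this M must therefore land between u − Δ and u + λ⁷a(S_*). It must also land within 2λ√Δ of Q. W.o.p. every space-time region of these dimensions contains at most φ^{−O(ε)} attempts. The exceptional event contributes negligibly, because the number of atoms visiting Q before t_* + Δ has a second moment bounded by a power of 1/φ.

Divide by the area R²φ^{O(ε)} of Q and sum over M. ∎

### E. Long-lived founders

**Lemma 7.** *For a suitable n, an atom X landing at the origin at a time t ≤ t_\* satisfies*

$$P(X\text{ is a founder at age }2a_n)\le(2n\phi^{-\varepsilon}+1)\,P(X\text{ is a pioneer})+\phi^2 .$$

The idea is that a surviving founder passes through empty regions while it is small. If it can easily return to one after growing, it has a fair chance of becoming a pioneer. If it cannot, we show that it was unlikely to survive the outward journey.

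*Proof.* Let E be the event that X is a founder at age 2a_n and is not a pioneer. The atoms that define H are older than X, and w.o.p. they move less than h in time Δ. Merging with one of them ends the life of X as a founder.

*Step 1: X grows.* On E, the definition with M = 1 shows that X always has an older atom within 3λ⁵R. Follow their relative walk for 9λ^{10}R² steps, and repeat. By (c), each trial merges X with an older atom with probability at least c/λ. Each uses at most that many jumps of X.

So w.o.p. on E, X makes at most λ^{14}R² jumps by age 2a_n and stays in Q(0,λ⁸R). If its size at age a_i were below M_i, it would have made at least R²φ^{−α_i/2}/2 jumps. Its size at age a_i is therefore at least M_i.

*Step 2: X visits empty regions.* While X is a founder of age at most 2a_i, w.o.p. its size is below φ^{−3α_i}. Otherwise take a connected set of ⌈φ^{−3α_i}⌉ atoms containing X. They all landed in Q(0,7λ√a_i) during [t, t+2a_i]. But that region receives only ≲ φ^{−2α_i} attempts.

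Between ages a_i and 2a_i a founder thus makes at least σ_i²φ^{−γα_i} jumps. If it stayed within σ_i of H, it would undergo at least φ^{−γα_i}/5 trials as in Step 1, now of 4σ_i² steps each. W.o.p. it would not survive them.

So w.o.p. on E there is a first age τ_i in [a_i,2a_i] at which its position x_i is farther than σ_i from H. The τ_i are increasing stopping times.

*Step 3: an easy return makes a pioneer.* Let W be the set of sites within h of H, and let D = Q(0,2λ⁸R). Consider simple random walk absorbed on W and outside D. Say that y is *linked* to x if this walk, started at y, visits x with probability at least φ^ε.

Let B_i be the event that τ_i and τ_{i+1} exist, that X has size at least M_{i+1} at τ_{i+1}, and that x_{i+1} is linked to x_i. This event is determined at τ_{i+1}.

Given B_i, by (a) and (b), the following holds with probability at least φ^ε/2. The next jumps of X lead to x_i without entering W, in at most λ^{19}R² steps. Moreover, within time Δ/2 either these steps are completed or X reaches size M_*.

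If X has size at least M_* anywhere on the way, it is then farther than h from H. Otherwise it arrives at x_i with size at least M_{i+1}. In both cases X is a pioneer, by (4). Hence

$$P(B_i)\le2\phi^{-\varepsilon}P(X\text{ is a pioneer}).\tag{5}$$

*Step 4: unlinked sites are hard to reach while avoiding W.* Condition on the past at τ_i, and put x = x_i and r = σ/λ². Let Y be the set of sites of Q(0,λ⁸R) that are farther than σ from H and are not linked to x. Let w(z) be the probability that the absorbed walk from z reaches Y. We claim that

$$w(x)\le\phi^{\varepsilon/2}.\tag{6}$$

Let G be the Green function of the absorbed walk, which is symmetric. Take y in Y and y′ in Q(y,r). By (b) and (c), the walk from y visits y′ before absorption with probability at least c/λ. Therefore

$$G(x,y')=G(y',x)\le C\lambda\,G(y,x)\le C\lambda\,\phi^\varepsilon G(x,x)\lesssim\phi^\varepsilon .$$

The expected number of steps that the walk from x spends within r of Y is thus ≲ φ^εR². It is also at least cr²w(x), by the strong Markov property. So w(x) ≲ φ^{4ε/5}, which gives (6).

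*Step 5: unlinked sites are hard to reach as a founder.* The bound (6) is not yet enough, because X can enter W and survive. We show that it must take this risk on many separate occasions.

Put b_j = 8^jφ^{ε/2} and J = ⌊ελ/5⌋, so that b_J < 1. Starting at τ_i we run trials j = 0,…,J−1. We maintain the property that, at the start of trial j, w ≤ b_j on the whole path of X since τ_i. For j = 0 this is (6).

In trial j, wait until X is in W, leaves D, or reaches a site where w > 2b_j. Until then w(X) is a martingale, so the last case has probability at most 1/2. The trial continues as follows.

- *X reaches a site where w > 2b_j.* At the preceding site w was harmonic and at most 2b_j, so now w ≤ 8b_j = b_{j+1}. The trial ends.
- *X leaves D.* We call the trial fatal.
- *X is at a site e of W.* W.o.p. an older atom is within 2h. Follow the relative walk until it has made ρ² steps or the two atoms merge. By (c), they merge with probability at least p = cε, and we then call the trial fatal. W.o.p. X stays within λρ of e during this stage. We also call the trial fatal if either of these w.o.p. properties fails.

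We must check the bound on w in the third case. The path Γ of X from x to e satisfies w ≤ 2b_j. Since x and Y are farther than σ − h from e, the path Γ reaches distance r from e, and Q(e,r) does not meet Y. The function w is at most 1 and is subharmonic off Y, including on W, where it vanishes. Stop a free walk when it hits Γ or leaves Q(e,r). By (d), for every z in Q(e,λρ),

$$w(z)\le2b_j+C(\lambda\rho/r)^{1/2}\le2b_j+\phi^\varepsilon\le b_{j+1}.$$

So every nonfatal trial preserves the property. Since w = 1 on Y, an atom that reaches Y with no fatal outcome must first complete all J trials. Given the past, each is fatal with probability at least p/2. The conditional probability of reaching Y in this way is therefore at most

$$(1-p/2)^J\le\phi^{\kappa},\qquad \kappa=c\varepsilon^2 .\tag{7}$$

The exponent κ does not depend on n. We now choose n so that κ(n−1) ≥ 3.

On E, apart from an event of negligible probability, either some B_i occurs, or the event in (7) occurs between τ_i and τ_{i+1} for every i = 1,…,n−1. By successive conditioning, the second alternative has probability at most φ³. With (5) this gives P(E) ≤ 2nφ^{−ε}P(X is a pioneer) + φ², and the lemma follows. ∎

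We can now finish the proof of Theorem 2. The founder of any cluster present at a time t ≤ t_* is either younger than 2a_n or was a founder at age 2a_n. Integrate Lemma 7 over all landings, whose total number per site is at most one, and apply Lemma 6:

$$N(t)\le2\phi a_n+(2n\phi^{-\varepsilon}+1)\,\phi^{1/2-O(\varepsilon)}+\phi^2\le\phi^{1/2-O(\varepsilon)} .$$

Since ε is arbitrary, this matches the lower bound of Sec. IV A. ∎

## V. Discussion and conclusion

We have shown that every limit point ζ of ln N_max / ln φ obeys the following bounds.

| Mobile clusters | Exponent |
|---|---|
| monomers | 1/3 ≤ ζ ≤ 4/11 |
| up to dimers | 2/5 ≤ ζ ≤ 8/19 |
| up to trimers | 3/7 ≤ ζ ≤ 4/9 |
| up to size m | m/(2m+1) ≤ ζ ≤ 4m/(8m+3) |
| all sizes, any finite γ | ζ = 1/2 |

The first three intervals are disjoint, so dimer mobility and then trimer mobility each strictly raise the exponent. Every cutoff gives ζ < 1/2. The limits φ → 0 and γ → ∞ do not commute, since every finite γ gives 1/2 while γ = ∞ gives at most 4/11.

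In particular, the value 0.42 of [1] can only be an effective exponent when all clusters move. A correction factor λ^c, of the kind predicted in [5], lowers the measured slope by c/λ. At φ = 10^{−8} one has λ ≈ 18, so such a factor could account for the difference, although we have not proved that it does.

Three questions remain open here. (*i*) For γ > 1 we have not shown that the factor φ^{o(1)} is a power of a logarithm. (*ii*) With a cutoff we obtain only an interval. Its endpoints are the predicted values 2m/(4m+d_f) at d_f = 2 and at Kesten's bound d_f = 3/2, so closing it presumably requires the fractal dimension of the islands. (*iii*) Our estimates count islands and do not determine their rescaled size distribution.
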